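\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bc}{\beta_{\rm cr}}
\newcommand{\HT}{\mathcal{H}_T}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}


\begin{document}

\title{Critical Scaling Limits of Continuous Homopolymers with Long-Range Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the diffusive scaling limits of a continuous homopolymer in $\R^d$, $d\ge2$, when its length tends to infinity and the temperature tends to the critical value at an arbitrary rate. The attractive potential is bounded and measurable, and it may have an anisotropic inverse-square tail. The limits form a one-parameter family that depends on the dimension and on the tail, with a continuously varying critical exponent. The known theorem for smooth compactly supported potentials in $\R^3$ is a special case. For $d\ge4$ and potentials of size $o(|x|^{-2})$, the limit is a Brownian motion released from the origin at a random time.
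\end{abstract}

\section{Introduction}

Let $d\ge2$, and let $v\ge0$ be a bounded Borel function on $\R^d$ that is positive on a set of positive measure. Our only further assumption is that
\begin{equation}\label{tail}
|x|^2v(x)-a(x/|x|)\to0\qquad\text{as }|x|\to\infty
\end{equation}
for a continuous function $a\ge0$ on the unit sphere. The case $a=0$ is allowed. The homopolymer of length $T$ at inverse temperature $\beta\ge0$ is the probability measure
\[
\mathrm{P}_{\beta,T}(d\omega)=\frac1{Z_{\beta,T}}\exp\Big(\beta\int_0^Tv(\omega(t))dt\Big)\mathrm{P}_{0,T}(d\omega)
\]
on $C([0,T],\R^d)$. Here $\mathrm{P}_{0,T}$ is the law of Brownian motion started at the origin, and $Z_{\beta,T}$ is the partition function.

Put $H_\beta=\frac12\Delta+\beta v$ and $\lambda_0(\beta)=\sup\sigma(H_\beta)$. Since $v$ vanishes at infinity, $\lambda_0$ is zero on an interval $[0,\bc]$, and beyond this interval it is a strictly increasing simple eigenvalue. Its inverse function is
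\begin{equation}\label{var}
\beta_0(\lambda)=\inf_{u\in H^1}\frac{\E(u)+\lambda\int u^2}{\int vu^2},\qquad \E(u)=\frac12\int|\nabla u|^2,
\end{equation}
and $\beta_0(0+)=\beta_0(0)=\bc$. Hardy's inequality gives $\bc>0$ for $d\ge3$, while $\bc=0$ for $d=2$. If $|x|^2v(x)$ tended to infinity, scaling in \eqref{var} would give $\bc=0$ in every dimension. Thus \eqref{tail} includes the slowest power decay for which there is a transition at a positive $\beta$.

Given $\beta(T)\to\bc$, let $\mathrm{P}^T$ be the law of $T^{-1/2}\omega(Tt)$, $0\le t\le1$, under $\mathrm{P}_{\beta(T),T}$. Our starting point is the following theorem of Koralov and Pajor-Gyulai \cite{KP}, which extended the case $\beta(T)=\bc$ treated in \cite{CKMV09}.

\begin{theorem}[\cite{KP}]\label{old}
Let $d=3$ and $v\in C_0^\infty(\R^3)$. If $(\beta(T)-\bc)\sqrt T$ has a finite limit, then $\mathrm{P}^T\Rightarrow\mathrm{Q}_\gamma$, where $\gamma$ is an explicit multiple of that limit and $\mathrm{Q}_\gamma$ is the zero-range polymer measure of \cite{CKMV10}.
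\end{theorem}

Under the same assumptions on $d$ and $v$, Koralov, Molchanov and Vainberg \cite{KMV} found the mean square size of the polymer when $\beta$ and $T$ vary independently. The paths under $\mathrm{Q}_\gamma$ were recently studied in \cite{Na,Mi}, and a planar counterpart in \cite{ClM}. For a lattice walk attracted to one site, at $\beta=\bc$, Cranston and Molchanov \cite{CM} obtained the limit laws of the endpoint and of the last visit to the origin for $d=3,4$. The latter law is uniform for $d=4$. For $d\ge5$ they proved that the infinite polymer is positive recurrent. The critical window of renewal pinning models was studied by Sohier \cite{So}.

For potentials with power tails, Lacoin \cite{La} estimated the free energy in cases where $\bc=0$. Continuously varying exponents due to an inverse-square tail are known in one-dimensional wetting \cite{LN,CDH}. For such tails and a fixed coupling constant, there are also low-energy expansions (see \cite{JNW} and its references) and, in the radial case, large-time profiles for the heat equation \cite{IM}. To our knowledge, the limit of the path measures $\mathrm{P}^T$ had not been obtained for $d\ge4$ or for long-range potentials. We obtain it under \eqref{tail} alone, with no restriction on the rate at which $\beta(T)\to\bc$.

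We now describe the limiting measures. Write $\R^d_*=\R^d\setminus\{0\}$ and
\[
m=\frac{d-2}2,\qquad W(x)=\bc\frac{a(x/|x|)}{|x|^2}.
\]
Let $\phi>0$ be the $L^2$-normalized principal eigenfunction of $-\Delta_{\mathbb{S}^{d-1}}-2\bc a$, extended to $\R^d_*$ as a function of $x/|x|$. Denote its eigenvalue by $\nu^2-m^2$. Dilating test functions in \eqref{var} gives $\E(u)\ge\int Wu^2$ for $u$ compactly supported in $\R^d_*$. For $u=|x|^{-m}F(\log|x|)\phi$ this reads $\int(F'^2+\nu^2F^2)\ge0$, so $\nu^2\ge0$. We can therefore take
\[
\nu\in[0,m],\qquad\text{and we put}\qquad \alpha=\min(\nu,1).
\]
For constant $a$, we have $\nu=\sqrt{m^2-2\bc a}$.

\begin{remark}
For $d\ge3$, every $\nu\in[0,m]$ occurs. Indeed, take
\[
v(x)=\frac{(m+\nu)\big(d+(m-\nu)|x|^2\big)}{2(1+|x|^2)^2}.
\]
Then $H_1$ annihilates the positive function $(1+|x|^2)^{-(m+\nu)/2}$, so $\bc\ge1$. Equality holds because this function has finite energy if $\nu>0$, and because $2\bc a\le m^2$ if $\nu=0$.
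\end{remark}

Let $p^W(t,x,y)$ be the Feynman--Kac kernel of $\frac12\Delta+W$ on $\R^d_*$, and let $G^W_\lambda$ be the operator whose kernel is its Laplace transform in $t$. Define
\begin{align*}
n_t(x)&=\tfrac12\,t^{-1-\nu}|x|^{\nu-m}e^{-|x|^2/2t}\phi(x),\\
k_\lambda(x)&=\int_0^\infty e^{-\lambda t}n_t(x)dt=(2\lambda)^{\nu/2}|x|^{-m}K_\nu(\sqrt{2\lambda}|x|)\phi(x),
\end{align*}
where $K_\nu$ is the modified Bessel function. To each $\chi\in[-\infty,\infty)$ we attach a function $\Phi$ and two numbers $b$, $\Lambda$:
\[
\begin{array}{l|c|c|c}
 &\Phi(\lambda)&b&\Lambda\\ \hline
\nu>0,\ \chi\in\R&\lambda^\alpha-\chi&\pi^{-1}2^{2-\alpha}\sin\pi\alpha&\max(\chi,0)^{1/\alpha}\\
\nu=0,\ \chi\in\R&\log\lambda-\chi&4&e^\chi\\
\chi=-\infty&1&0&0
\end{array}
\]
For $\lambda>\Lambda$, the function $1/\Phi$ is the Laplace transform of a positive measure $U_\chi$ on $[0,\infty)$. In the last case $U_\chi=\delta_0$. In the first two cases $U_\chi$ has the Mittag-Leffler and Volterra densities
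\[
\sum_{j\ge1}\frac{\chi^{j-1}t^{\alpha j-1}}{\Gamma(\alpha j)}\qquad\text{and}\qquad\int_0^\infty\frac{e^{\chi r}t^{r-1}}{\Gamma(r)}dr,
\]
respectively. With $*$ denoting convolution in time, put
\[
\bar p(t,x)=(U_\chi*n_\cdot(x))(t),\qquad
\bar p(t,x,y)=p^W(t,x,y)+b\,(n_\cdot(x)*U_\chi*n_\cdot(y))(t),
\]
and $\bar Z_\chi(t)=\int\bar p(t,x)dx$. These functions are positive and continuous for $t>0$ and $x,y\ne0$.

We define $\mathrm{Q}^\chi$ as the probability measure on $C([0,1],\R^d)$ such that
\begin{equation}\label{fdd}
\mathrm{Q}^\chi(\omega(t_i)\in dx_i,\ 1\le i\le n)=\frac{\bar p(t_1,x_1)}{\bar Z_\chi(1)}\prod_{i=2}^n\bar p(t_i-t_{i-1},x_{i-1},x_i)\,dx_1\cdots dx_n
\end{equation}
on $(\R^d_*)^n$, whenever $0<t_1<\dots<t_n=1$. The case $n=1$ shows that $\omega(1)\neq0$ almost surely. The probabilities of events on which some $\omega(t_i)$ vanish then follow by inclusion--exclusion. Hence there is at most one such measure, and its existence is part of our theorem. Finally, $\mathrm{Q}^{+\infty}$ is the unit mass at the zero path.

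\begin{remark}
For $\nu<1$, the expression for $\bar p(t,x,y)$ is Krein's formula for a self-adjoint extension of $\frac12\Delta+W$; compare \cite{AGHH,BG}. For $\nu\ge1$ we have $b=0$, so this kernel does not depend on $\chi$. The measure $\mathrm{Q}^\chi$ still does, through $\bar p(t,x)$. This is why there is a nontrivial critical window for $d\ge4$, where there are no point interactions.
\end{remark}

\section{The main result}

Let $w(T)=\beta_0(1/T)-\bc$ and
\[
\chi(T)=\begin{cases}(\beta(T)-\bc)/w(T),&\nu>0,\\ \log\big(T\lambda_0(\beta(T))\big),&\nu=0,\end{cases}
\]
where $\log0=-\infty$.

\begin{theorem}\label{main}
Assume \eqref{tail}. The measures $\mathrm{Q}^\chi$, $\chi\in[-\infty,+\infty]$, exist and are pairwise distinct. If $\beta(T)\to\bc$, then $\mathrm{P}^T$ converges weakly on $C([0,1],\R^d)$ if and only if $\chi(T)$ has a limit $\chi\in[-\infty,+\infty]$. In that case
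\[
\mathrm{P}^T\Rightarrow\mathrm{Q}^\chi\qquad\text{as }T\to\infty.
\]
\end{theorem}

If $a=0$, then $\nu=m$, $p^W$ is the heat kernel, and $n_t$ is a constant multiple of the Gaussian density. If also $d=3$ and $\chi\in\R$, then
\[
\frac{b\,k_\lambda(x)k_\lambda(y)}{\Phi(\lambda)}=\frac{e^{-\sqrt{2\lambda}(|x|+|y|)}}{2\pi(\sqrt{2\lambda}-\sqrt2\chi)|x||y|},
\]
which is the zero-range term of \cite{CKMV10,KP}. Thus \eqref{fdd} gives the following.

\begin{corollary}
Let $v(x)=o(|x|^{-2})$ and $\chi(T)\to\chi\in\R$. If $d=3$, then $\mathrm{P}^T\Rightarrow\mathrm{Q}_\gamma$ with $\gamma=\sqrt2\chi$. If $d\ge4$, then $\mathrm{P}^T$ converges to the law of $B(\max(t-\tau,0))$, where $B$ is a Brownian motion and $\tau$ is an independent time with density proportional to $e^{\chi s}$ on $[0,1]$.
\end{corollary}

For $\nu=0$ we leave the parameter expressed through $\lambda_0$. For $\nu>0$ the width of the window can be computed. In this case $d\ge3$, and we write $\dot H^1$ for the completion of $C_0^\infty(\R^d)$ in the norm $\E^{1/2}$. Put $\kappa_0=2^{1-\nu}/\Gamma(\nu)$.

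\begin{proposition}[The critical window]\label{window}
Let $\nu>0$. There is a unique positive $\psi\in\dot H^1$ with $H_{\bc}\psi=0$ and $\int v\psi^2=1$. At infinity, $\psi(x)\sim J(|x|)|x|^{-m}\phi(x)$, where $J$ is regularly varying of index $-\nu$. Moreover,
\begin{equation}\label{wT}
w(T)\sim\frac{2^{1-\alpha}\Gamma(2-\alpha)}{\Gamma(\alpha)}\,\frac1T\int_{|x|<\sqrt T}\psi^2dx .
\end{equation}
In particular, $w$ is regularly varying of index $-\alpha$, and $\lambda_0(\beta)=(\beta-\bc)^{1/\alpha+o(1)}$ as $\beta\downarrow\bc$.
\end{proposition}

For compactly supported $v$, this gives the known orders $T^{-1/2}$, $T^{-1}\log T$ and $T^{-1}$ for $d=3$, $d=4$ and $d\ge5$ \cite{KS,CKMV09}. For $d=3$ we then have $\psi\sim\bc\int v\psi/(2\pi|x|)$, so $w(T)\sim\bc^2(\int v\psi)^2/(\pi\sqrt{2T})$. This recovers Theorem \ref{old} with the constant found in \cite{KP}. It was suggested in \cite[Section 2.1]{La} that a tail $|x|^{-\theta}$ with some $\theta>2$ might change the exponent of $\lambda_0$ for $d\ge3$. The proposition shows that it does not.

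The proof of Theorem \ref{main} rests on three more propositions. They concern the rescaled operator
\[
\HT=\tfrac12\Delta+V_T,\qquad V_T(x)=T\beta(T)v(\sqrt Tx),
\]
whose spectrum has supremum $\Lambda_T=T\lambda_0(\beta(T))$. For $\lambda>\Lambda_T$, let $G_\lambda=\int_0^\infty e^{-\lambda t}e^{t\HT}dt$, and let $g_\lambda(x)=G_\lambda(0,x)$ be its kernel from the origin. Both depend on $T$. In these propositions we assume that $\beta(T)\to\bc$, that $\chi(T)\to\chi\in[-\infty,\infty)$, and that $\lambda>\Lambda+1$ is fixed.

\begin{proposition}[The resolvent]\label{res}
For $f\in C_c(\R^d_*)$, locally uniformly in $\R^d_*$,
\[
G_\lambda f\to\bar G_\lambda f:=G^W_\lambda f+\frac{b\,\langle k_\lambda,f\rangle}{\Phi(\lambda)}k_\lambda .
\]
\end{proposition}

\begin{proposition}[The Green function from the origin]\label{green}
There are numbers $c_T>0$, independent of $\lambda$, such that $g_\lambda/c_T\to k_\lambda/\Phi(\lambda)$ in $L^1(\R^d)$. If $\nu>0$ and $\chi\in\R$, one can take
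\begin{equation}\label{cT}
c_T=\kappa_0\psi(0)\,T^{m/2}J(\sqrt T)/w(T).
\end{equation}
\end{proposition}

\begin{proposition}[The partition function]\label{part}
For every $t>0$, we have $Z_{\beta(T),tT}/c_T\to\bar Z_\chi(t)$. If $\nu>0$ and $\chi\in\R$, then under $\mathrm{P}_{\beta(T),T}$ the rescaled energy $w(T)\int_0^Tv(\omega(t))dt$ converges to the law with moment generating function $\xi\mapsto\bar Z_{\chi+\xi}(1)/\bar Z_\chi(1)$.
\end{proposition}

\section{Proofs}

We use only real values of $\lambda$. The contour integrals of \cite{KP} are replaced by positivity and by the monotonicity of the Gibbs weight in time. Two of our tools are classical: the Birman--Schwinger approach to thresholds \cite{KS,CKMV09}, and the study of positive solutions by dilation and Harnack's inequality \cite{Pi}.

Throughout, $\beta(T)\to\bc$, $T$ is large, and $c,C$ are positive constants independent of $T$. We write $\|\cdot\|$ for the $L^2$ norm, $\langle f,g\rangle=\int fg$ and $B_r=\{|x|<r\}$, and we fix a unit vector $x_0$. Solutions belong to $W^{2,p}_{\rm loc}$ for all finite $p$. By \eqref{tail},
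\[
0\le V_T(x)\le\frac C{|x|^2+T^{-1}},\qquad V_T\to W\ \text{ locally uniformly in }\R^d_*.
\]
Let $\lambda$ and $r$ be bounded. If an annulus $\{|x|\asymp r\}$, or a ball of radius $O(T^{-1/2})$, is dilated to unit size, then the equation $\HT u=\lambda u$ has uniformly bounded coefficients there. So Harnack's inequality and the interior estimates \cite[Chapters 8, 9]{GT} hold on these sets with uniform constants. In particular, positive solutions that are bounded at one point form a precompact family in $C^1_{\rm loc}(\R^d_*)$, and their limit points solve the equation with $W$ in place of $V_T$.

We use two more standard facts. The ratio of a solution to a positive solution $u$ is annihilated by $\frac12\Delta+\nabla\log u\cdot\nabla$, so it obeys the maximum principle. If $y\ge0$ and $(\lambda-\HT)y\ge f\ge0$, then $y\ge G_\lambda f$, by It\^o's formula and Fatou's lemma. The same holds for $W$ on $\R^d_*$.

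\begin{lemma}\label{cone}
Let $\lambda,\mu>0$ and $0\le f\in C_c(\R^d_*)$.
\begin{enumerate}
\item[a)] Every nonnegative solution of $(\frac12\Delta+W)u=0$ in $\R^d_*$ has the form $|x|^{-m}(A_1|x|^\nu+A_2|x|^{-\nu})\phi$ with $A_1,A_2\ge0$.
\item[b)] Every nonnegative solution of $(\lambda-\frac12\Delta-W)u=f$ in $\R^d_*$ that is bounded at infinity has the form $G^W_\lambda f+Ak_\lambda$ with $A\ge0$.
\item[c)] We have $G^W_\lambda f\le C|x|^{\nu-m}$ and $(\mu-\lambda)G^W_\mu k_\lambda=k_\lambda-k_\mu$. If $\nu=0$, then $4(\mu-\lambda)\langle k_\lambda,k_\mu\rangle=\log(\mu/\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_0=\phi,\phi_1,\dots$ be an eigenbasis of $-\Delta_{\mathbb{S}^{d-1}}-2\bc a$, with eigenvalues $\nu_j^2-m^2$. Then $\nu_j>\nu$ for $j\ge1$. Since $|\phi_j|\le C_j\phi$, the coefficients $u_j(r)=\int u(r\theta)\phi_j(\theta)d\theta$ of a nonnegative function satisfy $|u_j|\le C_ju_0$.

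In a), $r^mu_j$ is a combination of $r^{\pm\nu_j}$, or of $1$ and $\log r$ if $\nu_j=0$. Positivity gives the stated form of $u_0$. Letting $r\to0$ and $r\to\infty$ gives $u_j=0$ for $j\ge1$.

In b), $u-G^W_\lambda f$ is a nonnegative solution of the homogeneous equation and is bounded at infinity. Its coefficients are therefore multiples of $r^{-m}K_{\nu_j}(\sqrt{2\lambda}r)$. Letting $r\to0$ shows that they vanish for $j\ge1$.

For c), consider the Doob transform of $p^W$ by the solution $\varphi=|x|^{\nu-m}\phi$. Its radial part is a Bessel process of dimension $2+2\nu$, which does not hit zero. Hence $G^W_\lambda\varphi=\varphi/\lambda$, and the first claim follows from $f\le C\varphi$. Up to a constant, $n_t/\varphi$ is the transition density of this Bessel process from zero, relative to its speed measure. By symmetry and the Chapman--Kolmogorov equation, $\int p^W(s,x,y)n_t(y)dy=n_{s+t}(x)$. Laplace transformation in $s$ and $t$ gives the second claim. The third is the classical integral $\int_0^\infty rK_0(pr)K_0(qr)dr=\log(p/q)/(p^2-q^2)$.
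\end{proof}

\begin{lemma}\label{apriori}
The following bounds are uniform for $\lambda$ in a compact subset of $(0,\infty)$.
\begin{enumerate}
\item[a)] Fix a sufficiently large $R_1$. If $u\geq0$ solves $\HT u=\lambda u$ for $|x|\ge R_1$ and vanishes at infinity, then $u(x)\le Ce^{-c|x|}\max_{|y|=R_1}u(y)$ there.
\item[b)] If $\lambda>\Lambda_T$, then $G_\lambda1$ is bounded for each $T$, and $G_\lambda1(x)\le C_\epsilon/(\lambda-\Lambda_T)$ for $|x|\ge\epsilon$.
\item[c)] If $\lambda>\Lambda_T$, then $\int g_\lambda\asymp g_\lambda(x_0)$. If also $\lambda$ is fixed, then $g_\lambda/\int g_\lambda\to k_\lambda/\int k_\lambda$ in $L^1$ and locally uniformly in $\R^d_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $R_1$ so that $V_T\le\lambda/2$ outside $B_{R_1}$. For $c^2<\lambda$, the function $e^{-c|x|}$ is a supersolution there, which gives a). Note that solutions in $L^1$ or $L^2$ vanish at infinity by the interior estimates.

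Let $\zeta\ge0$ be smooth, equal to $0$ on $B_{R_1}$ and to $1$ outside $B=B_{R_1+1}$. Then $(\lambda-\HT)\zeta\ge\lambda/2-C\one_B$, and so
\[
\tfrac\lambda2G_\lambda1\le\zeta+CG_\lambda\one_B.
\]
Since $\|G_\lambda\one_B\|\le C/(\lambda-\Lambda_T)$, the interior estimates give b).

Let $G^0_\lambda$ be the resolvent of Brownian motion. By Duhamel's formula, $g_\lambda$ is the $G^0_\lambda$-potential of the positive measure $\delta_0+V_Tg_\lambda dx$. This measure has mass $\lambda\int g_\lambda$, and $\sup G^0_\lambda\one_{B_\rho}\le C\rho$. Hence
\[
\int_{B_\rho}g_\lambda\le C\rho\int g_\lambda .
\]
Taking $\rho$ small and using Harnack's inequality and a), we get $\int g_\lambda\asymp g_\lambda(x_0)$. The same bounds show that $g_\lambda/\int g_\lambda$ loses no mass at zero or at infinity. Lemma \ref{cone} b) with $f=0$ identifies its limit points.
\end{proof}

The next two lemmas concern the case $\nu>0$ and are stated in the unscaled variables. For $\lambda>0$, let $\psi_\lambda>0$ be the minimizer in \eqref{var} with $\int v\psi_\lambda^2=1$. Thus $H_{\beta_0(\lambda)}\psi_\lambda=\lambda\psi_\lambda$.

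\begin{lemma}\label{gap}
Let $\nu>0$. The function $\psi$ of Proposition \ref{window} exists and is unique. As $\lambda\downarrow0$, $\psi_\lambda\to\psi$ in $\dot H^1$ and locally uniformly. For $\beta$ close to $\bc$ with $\beta<\beta_0(\lambda)$, and for compactly supported $f\in L^2$,
\begin{equation}\label{decomp}
(\lambda-H_\beta)^{-1}f=\frac{\langle\psi_\lambda,f\rangle}{\beta_0(\lambda)-\beta}\psi_\lambda+Sf,\qquad\big\||x|^{-1}Sf\big\|\le C\big\||x|f\big\|,
\end{equation}
where $C$ does not depend on $\beta$ or $\lambda$.
\end{lemma}

\begin{proof}
The radial Hardy inequality and the definition of $\nu$ give
\[
\E(u)-\int Wu^2\ge\frac{\nu^2}2\int\frac{u^2}{|x|^2}.
\]
Hence $\int Wu^2\le(1-2\epsilon)\E(u)$ for some $\epsilon>0$. By \eqref{tail} and Hardy's inequality, for large $R$,
\[
\bc\int vu^2\le(1-\epsilon)\E(u)+C\int_{B_R}u^2 .
\]
The last form is compact on $\dot H^1$. So the operator on $\dot H^1$ defined by the form $\int vu^2$ has its essential spectrum in $[0,(1-\epsilon)/\bc]$, and its norm $1/\bc$ is an isolated eigenvalue. If $u$ is a corresponding eigenvector, so is $|u|$, which is then positive by Harnack's inequality. The eigenvalue is therefore simple. This gives $\psi$ and a number $\beta_1>\bc$ such that
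\begin{equation}\label{gapineq}
\beta_1\int vu^2\le\E(u)\qquad\text{whenever }\int v\psi u=0 .
\end{equation}
Since $\E(\psi_\lambda)\le\beta_0(\lambda)\to\bc$, it follows from \eqref{gapineq} that $\psi_\lambda\to\psi$ in $\dot H^1$. The interior estimates make the convergence locally uniform.

By \eqref{gapineq} and the min-max principle, $\beta_1\int vu^2\le\E(u)+\lambda\|u\|^2$ whenever $\int v\psi_\lambda u=0$. Write $(\lambda-H_\beta)^{-1}f=A\psi_\lambda+u$ with $\int v\psi_\lambda u=0$. Testing the equation against $\psi_\lambda$ gives $A(\beta_0(\lambda)-\beta)=\langle\psi_\lambda,f\rangle$. Testing it against $u$ gives $(1-\beta/\beta_1)\E(u)\le\langle f,u\rangle$. Hardy's inequality now yields the bound on $Sf=u$.
\end{proof}

Put $\kappa(z)=\kappa_0z^\nu K_\nu(z)$, so that $\kappa(0+)=1$. The next lemma carries information from the scale $1$ to the scale $\sqrt T$.

\begin{lemma}\label{match}
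Let $\nu>0$ and $J(r)=r^m\int\psi(r\theta)\phi(\theta)d\theta$.
\begin{enumerate}
\item[a)] As $R\to\infty$, $R^m\psi(Rx)/J(R)\to|x|^{-m-\nu}\phi(x)$ in $C^1_{\rm loc}(\R^d_*)$.
\item[b)] Fix $\lambda>0$ and suppose that $(\beta(T)-\bc)\log T\to0$. Let $y_T>0$ solve $H_{\beta(T)}y_T=(\lambda/T)y_T$ in $\R^d_*$ and vanish at infinity. If $y_T\to\psi$ locally uniformly in $\R^d_*$, then for every $R$,
\begin{equation}\label{ratio}
\sup_{1\le|x|\le R\sqrt T}\Big|\frac{y_T(x)}{\psi(x)}-\kappa\big(\sqrt{2\lambda/T}\,|x|\big)\Big|\to0,
\end{equation}
and, locally uniformly in $\R^d_*$,
\begin{equation}\label{outer}
T^{m/2}y_T(\sqrt Tx)/J(\sqrt T)\to\kappa_0k_\lambda(x).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
a) By Harnack's inequality the family is precompact. Its limit points are as in Lemma \ref{cone} a), with $A_1+A_2=1$. Consequently,
\[
\frac{J(2R)+J(R/2)}{J(R)}\to2^\nu+2^{-\nu}>2 .
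\]
For all large $R$, the sequence $J(2^jR)$, $j\ge0$, is thus convex. It tends to zero, by Harnack's inequality and the finiteness of $\int\psi^2/|x|^2$. Hence it is nonincreasing, and $J(2R)\le J(R)$ for all large $R$. This forces $A_1=0$ for every limit point.

b) Let $\mathcal L=\frac12\Delta+\nabla\log\psi\cdot\nabla$. By a), $x\cdot\nabla\log\psi\to-m-\nu$ at infinity. So there is $R_0>1$ such that, for $|x|\ge R_0$ and all $p$,
\[
\mathcal L|x|^p=\frac p2\big(p-2\nu+\varepsilon(x)\big)|x|^{p-2},\qquad
\mathcal L\log|x|=\frac{-2\nu+\varepsilon(x)}{2|x|^2},\qquad|\varepsilon(x)|\le\frac\nu2 .
\]
Put $\delta=|\beta(T)-\bc|$ and $u=y_T/\psi$. Then
\[
\mathcal Lu=\big(\lambda/T-(\beta(T)-\bc)v\big)u .
\]
Also $u=1+o(1)$ on $|x|=R_0$, and $u$ vanishes at infinity because $y_T$ decays exponentially.

For a large constant $C_1$, the function $|x|^{C_1\delta}$ is a strict supersolution of this equation in $|x|\ge R_0$. Hence $u/|x|^{C_1\delta}$ has no interior maximum. Since $\delta\log T\to0$, we get $u\le1+o(1)$ in the annulus $R_0\le|x|\le\sqrt T$.

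In this annulus we now have $\mathcal Lu\le2\lambda/T+C\delta|x|^{-2}$, while $\mathcal L(|x|/\sqrt T)^\alpha\le-\alpha\nu/(4T)$. Therefore, for a large constant $C_2\ge1$, the function
\[
u+C_2\delta\log|x|+C_2(|x|/\sqrt T)^\alpha
\]
is $\mathcal L$-superharmonic. It is at least $1-o(1)$ on both boundary spheres. Thus
\begin{equation}\label{twosided}
1-o(1)-C_2(|x|/\sqrt T)^\alpha\le u(x)\le1+o(1),\qquad R_0\le|x|\le\sqrt T .
\end{equation}
By a), the left side of \eqref{outer} is then bounded at $x_0$. By Lemmas \ref{apriori} a) and \ref{cone} b), its limit points have the form $Ak_\lambda$. By \eqref{twosided}, $Ak_\lambda\sim|x|^{-m-\nu}\phi$ as $x\to0$, so $A=\kappa_0$. This proves \eqref{outer}. Finally, \eqref{ratio} follows from the hypothesis for $|x|\le R_0$, from \eqref{twosided} for $R_0\le|x|\le\epsilon\sqrt T$, and from \eqref{outer} for the remaining $x$, on letting $\epsilon\downarrow0$.
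\end{proof}

\noindent{\it Proof of Proposition \ref{window}}. The statements about $\psi$ and $J$ follow from Lemmas \ref{gap} and \ref{match} a). Let $N(R)=\int_{B_R}\psi^2$, so that $N'(R)\sim RJ(R)^2$. By Karamata's theorem \cite[Section 1.5]{BGT}, $N$ is regularly varying of index $2-2\alpha$, and
\begin{equation}\label{kar}
R^2J(R)^2/N(R)\to2-2\alpha .
\end{equation}

For $\zeta\in C_0^\infty$ we have $\E(\psi\zeta)-\bc\int v\psi^2\zeta^2=\frac12\int\psi^2|\nabla\zeta|^2$. Take for $\zeta$ a standard cutoff supported in $B_{\sqrt T}$, and use $\psi\zeta$ in \eqref{var}. This gives
\[
w(T)\le CN(\sqrt T)/T=T^{-\alpha+o(1)}.
\]
Hence Lemma \ref{match} b) applies to $y_T=\psi_{\lambda/T}$, with $\beta_0(\lambda/T)$ in place of $\beta(T)$.

Since $\psi_{1/T}$ decays exponentially, Green's identity gives
\[
w(T)\int v\psi\psi_{1/T}=\frac1T\int\psi\psi_{1/T}.
\]
The integral on the left tends to $1$. By \eqref{outer}, \eqref{kar} and Lemma \ref{apriori} a), the region $|x|>R\sqrt T$ contributes at most $Ce^{-cR}N(\sqrt T)$ to the integral on the right. Using \eqref{ratio} and $N(r\sqrt T)/N(\sqrt T)\to r^{2-2\alpha}$, we find that $\int\psi\psi_{1/T}/N(\sqrt T)$ tends to $\kappa(0+)=1$ if $\nu\ge1$. If $\nu<1$, it tends to
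\[
(2-2\nu)\int_0^\infty\kappa(\sqrt2r)r^{1-2\nu}dr=\frac{2^{1-\nu}\Gamma(2-\nu)}{\Gamma(\nu)},
\]
because $\int_0^\infty z^{1-\nu}K_\nu(z)dz=2^{-\nu}\Gamma(1-\nu)$. This proves \eqref{wT}, and the remaining claims follow from it. \qed

\medskip
For $\nu>0$, regular variation of $w$ gives
\begin{equation}\label{denom}
\beta_0(\lambda/T)-\beta(T)=w(T)\big(\lambda^\alpha-\chi(T)+o(1)\big),\qquad\lambda>0 .
\end{equation}
Therefore $\chi(T)\to\chi$ implies $\Lambda_T\to\Lambda$, where we put $\Lambda=\infty$ if $\chi=+\infty$. For $\nu=0$ this holds by definition.

Fix a nonzero $f_0\in C_c(\{2<|x|<3\})$ with $0\le f_0\le1$, and put $u_\lambda=G_\lambda f_0$. This function is positive and solves $\HT u_\lambda=\lambda u_\lambda$ in $B_2$. Part b) of the next lemma bounds the mean time spent near the origin by the Doob transform associated with $u_\lambda$. It is the key to the cases $\nu=0$ and $\chi=\pm\infty$.

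\begin{lemma}\label{trap}
Let $\chi(T)\to\chi<\infty$, and fix $\mu>\Lambda+1$.
\begin{enumerate}
\item[a)] If $\nu=0$, then $\int y^2/|x|\le C\langle y,(\mu-\HT)y\rangle$ for all $y\in H^1$.
\item[b)] There are bounded numbers $\theta_T\ge0$, tending to zero if $\nu=0$ or $\chi=-\infty$, such that
\[
\int_{B_\rho}g_\lambda u_\lambda\le C\,\frac{\theta_T+\rho}{\lambda-\Lambda_T}\,u_\lambda(0),\qquad\Lambda_T<\lambda\le\mu,\quad T^{-1/2}\le\rho\le1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $u=u_\mu$. We claim that, for some $R\ge2$,
\[
x\cdot\nabla\log u\ge-m-\tfrac14\qquad\text{for }R/\sqrt T\le|x|\le1/R .
\]
Otherwise this fails at points $x_n\to0$, for values $T_n$ with $|x_n|\sqrt{T_n}\to\infty$. A subsequence of $u(|x_n|\,\cdot)/u(x_n)$ then converges in $C^1_{\rm loc}(\R^d_*)$ to a positive solution of $(\frac12\Delta+W)u=0$. By Lemma \ref{cone} a), the limit is a multiple of $|x|^{-m}\phi$, which is a contradiction.

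For $|x|\le R/\sqrt T$, the interior estimates give $2|\nabla\log u|\le C_1\sqrt T$. Put $\xi(r)=\exp(C_1\min(r\sqrt T,R))$ for $r\le1/R$. Continue $\xi$ linearly to zero on $[1/R,2/R]$, and by zero afterwards. The field $X=\xi(|x|)x/|x|$ is uniformly bounded, and
\[
\frac{\operatorname{div}(u^2X)}{u^2}=\xi'+\frac\xi{|x|}\big(d-1+2x\cdot\nabla\log u\big)\ge\frac1{2|x|}-C .
\]
For $y\in C_0^\infty$, multiply this by $y^2$ and integrate by parts:
\[
\int\frac{y^2}{|x|}\le C\|y\|^2+C\|y\|\,\|u\nabla(y/u)\| .
\]
On the other hand,
\[
\langle y,(\mu-\HT)y\rangle=\tfrac12\|u\nabla(y/u)\|^2+\int f_0y^2/u,
\]
and this quantity is at least $\|y\|^2$ because $\mu\ge\Lambda_T+1$. This proves a).

b) We first show that, for suitable $\theta_T$ and unit vectors $\eta_T\in L^2$,
\begin{equation}\label{form}
\langle f,G_\mu f\rangle\le\theta_T\langle\eta_T,f\rangle^2+C\int|x|f^2,\qquad f\in L^2(B_1).
\end{equation}
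For $\nu=0$ this holds with $\theta_T=0$, by a) applied to $y=G_\mu f$ and the Cauchy--Schwarz inequality. For $\nu>0$ we rescale \eqref{decomp}. The bound on $S$ is scale invariant, so we obtain \eqref{form} with
\[
\theta_T=\frac{\|\psi_{\mu/T}\|^2}{T(\beta_0(\mu/T)-\beta(T))}.
\]
Now $(\mu/T)\|\psi_{\mu/T}\|^2=\beta_0(\mu/T)-\E(\psi_{\mu/T})\le w(T/\mu)$. By \eqref{denom}, $\limsup\theta_T\le\mu^{\alpha-1}/(\mu^\alpha-\chi)$. So $\theta_T$ has the required properties.

By the spectral theorem, $G_\lambda\le\mu(\lambda-\Lambda_T)^{-1}G_\mu$ as quadratic forms. Hence, for $E\subset B_r$ and $r\le1$, the operator norm satisfies
\begin{equation}\label{local}
\|\one_EG_\lambda\one_E\|\le\frac C{\lambda-\Lambda_T}\Big(\theta_T\int_E\eta_T^2+r\Big).
\end{equation}
Let $u=u_\lambda$, $A=B_r\setminus B_{r/2}$, $E=B_r\setminus B_{r/8}$ and $y=G_\lambda(\one_Au)$. Both $y$ and $u$ are positive solutions in $B_{r/2}$. The maximum principle and Harnack's inequality give
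\[
\frac1{u(0)}\int_Ag_\lambda u=\frac{y(0)}{u(0)}\le\max_{|x|=r/4}\frac yu\le C\frac{\|\one_Ey\|}{\|\one_Au\|}\le C\|\one_EG_\lambda\one_E\| .
\]
We sum this over the radii $r=2^{-j}\rho\geq T^{-1/2}$, $j\ge0$. The sets $E$ have bounded overlap, so by \eqref{local} the sum is at most $C(\theta_T+\rho)/(\lambda-\Lambda_T)$.

There remains a ball $B_r$ with $r<T^{-1/2}$. For $y=G_\lambda(\one_{B_r}u)$, the interior estimate and Harnack's inequality on this ball give
\[
y(0)\le Cr^{-d/2}\|\one_{B_r}y\|+Cr^2\sup_{B_r}u\le C\big(\|\one_{B_r}G_\lambda\one_{B_r}\|+r^2\big)u(0).
\]
One more use of \eqref{local} completes the proof.
\end{proof}

\noindent{\it Proof of Proposition \ref{res}}. We may assume that $f\ge0$. By Lemmas \ref{apriori} b) and \ref{cone} b), the family $G_\lambda f$ is precompact in $C_{\rm loc}(\R^d_*)$, and its limit points have the form $G^W_\lambda f+Ak_\lambda$ with $A\ge0$. We must show that $A$ equals $\bar A=b\langle k_\lambda,f\rangle/\Phi(\lambda)$.

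Let $\nu>0$. By \eqref{outer} and \eqref{denom}, the kernel of the rescaled rank-one term in \eqref{decomp} is
\[
\frac{T^m\psi_{\lambda/T}(\sqrt Tx)\psi_{\lambda/T}(\sqrt Ty)}{\beta_0(\lambda/T)-\beta(T)}\sim\frac{\kappa_0^2J(\sqrt T)^2}{w(T)}\,\frac{k_\lambda(x)k_\lambda(y)}{\lambda^\alpha-\chi(T)} .
\]
By \eqref{wT} and \eqref{kar}, the first factor on the right tends to $2^{2-\nu}/(\Gamma(\nu)\Gamma(1-\nu))$ if $\nu<1$, and to zero otherwise. In both cases its limit is $\pi^{-1}2^{2-\alpha}\sin\pi\alpha$. So the rank-one term applied to $f$ tends to $\bar Ak_\lambda$. The bound on $S$ and Fatou's lemma now give
\[
G^W_\lambda f+(A-\bar A)k_\lambda\in L^2(B_1,|x|^{-2}dx).
\]
By Lemma \ref{cone} c), $G^W_\lambda f$ belongs to this space, whereas $k_\lambda$ does not. Hence $A=\bar A$.

Let $\nu=0$ and $\chi\in\R$, so that $\Lambda_T\to\Lambda>0$. Let $\Psi_T>0$ be the normalized principal eigenfunction of $\HT$. By Lemma \ref{trap} a) near zero and Lemma \ref{apriori} a) near infinity, both $\Psi_T$ and $G_\lambda f$ are precompact in $L^2$. By Lemma \ref{cone} b), $\Psi_T\to k_\Lambda/\|k_\Lambda\|$. Passing to the limit in $(\lambda-\Lambda_T)\langle\Psi_T,G_\lambda f\rangle=\langle\Psi_T,f\rangle$ and using Lemma \ref{cone} c), we get
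\[
\langle k_\Lambda-k_\lambda,f\rangle+\tfrac14A\log(\lambda/\Lambda)=\langle k_\Lambda,f\rangle .
\]
Thus $A=\bar A$.

Finally, let $\nu=0$ and $\chi=-\infty$. For each small $\epsilon>0$ we eventually have $\beta(T)\le\beta_0(\epsilon/T)$. Since $G_\lambda f$ increases with $\beta$, the previous case gives $0\le A\le4\langle k_\lambda,f\rangle/\log(\lambda/\epsilon)$. Hence $A=0$. \qed

\medskip
\noindent{\it Proof of Proposition \ref{green}}. First let $\nu>0$ and $\chi\in\R$. Put $\delta_T=\beta_0(\lambda/T)-\beta(T)$, so that $\delta_T\sim w(T)\Phi(\lambda)\to0$. By Lemma \ref{gap}, for $f\in C_c(\R^d)$,
\[
\delta_T(\lambda/T-H_{\beta(T)})^{-1}f\to\langle\psi,f\rangle\psi\qquad\text{in }L^2_{\rm loc}.
\]
By the interior estimates, the convergence also holds at the origin. Thus the positive solutions
\[
y_T(x)=\frac{\delta_T}{\psi(0)}(\lambda/T-H_{\beta(T)})^{-1}(0,x)
\]
converge to $\psi$ vaguely, and therefore locally uniformly in $\R^d_*$. Since $\beta(T)-\bc=O(w(T))$, Lemma \ref{match} b) applies. We have $g_\lambda(x)=T^m\psi(0)y_T(\sqrt Tx)/\delta_T$, so \eqref{outer} gives the pointwise convergence with $c_T$ as in \eqref{cT}. By Lemma \ref{apriori} c), it also holds in $L^1$.

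Now let $\nu=0$ or $\chi=-\infty$. Put $z_T(\lambda)=\int g_\lambda/\int k_\lambda$, so that $g_\lambda/z_T(\lambda)\to k_\lambda$ in $L^1$. It suffices to prove that
\begin{equation}\label{zratio}
z_T(\mu)/z_T(\lambda)\to\Phi(\lambda)/\Phi(\mu),\qquad\mu>\lambda>\Lambda+1,
\end{equation}
for then we can take $c_T=z_T(\Lambda+2)\Phi(\Lambda+2)$. The resolvent identity gives
\[
u_\mu(0)=u_\lambda(0)-(\mu-\lambda)\langle g_\lambda,u_\mu\rangle .
\]
Divide this by $z_T(\lambda)$, and note that $u_\lambda(0)/z_T(\lambda)\to\langle k_\lambda,f_0\rangle$. Since $u_\mu\le u_\lambda$, Lemma \ref{trap} b) shows that $B_\rho$ contributes at most $C\rho+o(1)$ to the last term. Outside $B_\rho$, the functions $u_\mu$ are uniformly bounded and converge to $\bar G_\mu f_0$. Letting $T\to\infty$ and then $\rho\downarrow0$, we obtain
\[
\frac{u_\mu(0)}{z_T(\lambda)}\to\langle k_\lambda,f_0\rangle-(\mu-\lambda)\langle k_\lambda,\bar G_\mu f_0\rangle=\frac{\Phi(\lambda)}{\Phi(\mu)}\langle k_\mu,f_0\rangle,
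\]
where the equality follows from Lemma \ref{cone} c). Since $u_\mu(0)/z_T(\mu)\to\langle k_\mu,f_0\rangle$, this proves \eqref{zratio}. \qed

\medskip
\noindent{\it Proof of Proposition \ref{part}}. Put $Z^T(t)=Z_{\beta(T),tT}=e^{t\HT}1(0)$. The Laplace transform of $Z^T/c_T$ is $\int g_\lambda/c_T$. For $\lambda>\Lambda+1$ it converges to $\int k_\lambda/\Phi(\lambda)$, which is the Laplace transform of $\bar Z_\chi$. By the extended continuity theorem \cite[Section XIII.1]{Fe}, $c_T^{-1}Z^T(t)dt\to\bar Z_\chi(t)dt$ vaguely. Since $Z^T$ is nondecreasing and $\bar Z_\chi$ is continuous, the densities converge locally uniformly on $(0,\infty)$.

The moment generating function of the rescaled energy is $Z_{\beta(T)+\xi w(T),T}/Z_{\beta(T),T}$. It has the stated limit for every real $\xi$, because \eqref{cT} does not depend on $\chi$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{main}}. Let $M_t$ be the measure on $C([0,\infty),\R^d)$ with density $\exp\int_0^tV_T(\omega(s))ds$ relative to the Wiener measure. It increases with $t$ and has mass $Z^T(t)$. By Brownian scaling, $\mathrm{P}^T$ is the law of $\omega|_{[0,1]}$ under $M_1/Z^T(1)$. In the first two steps, $\chi(T)\to\chi<\infty$.

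\medskip
\noindent{\it Step 1: tightness}. Fix $\lambda>\Lambda+1$ and let $h=\lambda G_\lambda1\ge1$. For each $T$, both $h$ and $\nabla h$ are bounded. Let $\tilde{\mathrm{P}}_T$ be the law of Brownian motion with drift $\nabla\log h$, started at zero. By the formulas of Girsanov and It\^o, its density on $[0,t]$ relative to the Wiener measure is
\[
\frac{h(\omega(t))}{h(0)}\exp\int_0^t\Big(V_T-\lambda+\frac\lambda h\Big)(\omega(s))ds .
\]
Since $h(0)=\lambda\int g_\lambda\le Cc_T$, we have $M_t/c_T\le Ce^{\lambda t}\tilde{\mathrm{P}}_T$ on paths restricted to $[0,t]$.

By Lemma \ref{apriori} b) and the interior estimates, the drift is bounded on $\{|x|\ge\epsilon\}$ uniformly in $T$. Suppose that a path moves a distance $6\epsilon$ from its starting point. Then it must move a distance $\epsilon$ from the first point at which $|\omega|\ge2\epsilon$, and while doing so it stays in $\{|x|\ge\epsilon\}$. By the strong Markov property, the probability that this happens within time $\delta$ is at most $Ce^{-c\epsilon^2/\delta}$ for small $\delta$, uniformly in $T$ and in the starting point. This is $o(\delta)$, so $\tilde{\mathrm{P}}_T$ is tight \cite[Section 7]{Bi}. Hence $M_t/c_T$ is tight on $C([0,t],\R^d)$ for each $t$. By Proposition \ref{part}, $\mathrm{P}^T$ is tight as well.

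\medskip
\noindent{\it Step 2: finite-dimensional distributions}. Take nonnegative $f_1,\dots,f_n\in C_c(\R^d_*)$. For $s\in(0,\infty)^n$ and $t_i=s_1+\dots+s_i$, put
\begin{align*}
F_T(s)&=\frac1{c_T}\int\prod_{i=1}^nf_i(\omega(t_i))\,dM_{t_n},\\
F(s)&=\int\bar p(s_1,x_1)f_1(x_1)\prod_{i=2}^n\bar p(s_i,x_{i-1},x_i)f_i(x_i)\,dx_1\cdots dx_n .
\end{align*}
By the Markov property, the Laplace transform of $F_T$ is
\[
c_T^{-1}\big\langle g_{\lambda_1},f_1G_{\lambda_2}(f_2\cdots G_{\lambda_n}f_n)\big\rangle .
\]
By Propositions \ref{res} and \ref{green} and Lemma \ref{apriori} b), it converges to the Laplace transform of $F$ when all $\lambda_i>\Lambda+1$. So $F_T(s)ds\to F(s)ds$ vaguely.

If $s'$ is another point and $t\ge\max(t_n,t_n')$, then the monotonicity of $M_t$ gives
\begin{align*}
|F_T(s)-F_T(s')|\le{}&\frac C{c_T}|Z^T(t_n)-Z^T(t_n')|\\
&+\frac1{c_T}\int\Big|\prod_if_i(\omega(t_i))-\prod_if_i(\omega(t_i'))\Big|dM_t .
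\end{align*}
By the locally uniform convergence of $Z^T/c_T$ and by Step 1, the functions $F_T$ are asymptotically equicontinuous on compact subsets of $(0,\infty)^n$. Since $F$ is continuous, $F_T\to F$ pointwise. Taking $t_n=1$, we see that every limit point of $\mathrm{P}^T$ satisfies \eqref{fdd}. Thus $\mathrm{Q}^\chi$ exists and $\mathrm{P}^T\Rightarrow\mathrm{Q}^\chi$. Every $\chi<\infty$ arises from some $\beta(T)\to\bc$, so all these measures exist.

\medskip
\noindent{\it Step 3: the case $\chi=+\infty$}. Now $T'=1/\lambda_0(\beta(T))\to\infty$ and $L=T/T'\to\infty$. In this step we rescale by $T'$ instead of $T$, and we drop the index from $\mathcal H$, $V$ and $Z$. The family $\beta=\beta_0(1/T')$ has a finite parameter and $\Lambda_{T'}=1$, so Lemmas \ref{apriori} and \ref{trap} apply, with $\mu=3$. The rescaled polymer has length $L$. Let $\tau_R$ be the exit time from $B_R$. We will show that
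\begin{equation}\label{collapse}
M_L(\tau_R\le L)\le L^Ce^{-cR}Z(L),\qquad R\ge R_1 .
\end{equation}
Taking $R=\epsilon\sqrt L$ then gives $\mathrm{P}^T\Rightarrow\mathrm{Q}^{+\infty}$.

Let $1<\lambda\le3$. By Lemma \ref{apriori} c) and Harnack's inequality, $\int g_\lambda\le Cu_\lambda(0)$. Using Lemma \ref{trap} b) in $B_1$ and Lemma \ref{apriori} b) outside it, we get
\[
-\partial_\lambda u_\lambda(0)=\langle g_\lambda,u_\lambda\rangle\le\frac C{\lambda-1}u_\lambda(0).
\]
Put $z=u_3(0)$. Integration in $\lambda$ gives
\begin{equation}\label{poly}
\int g_\lambda\le C(\lambda-1)^{-C}z .
\end{equation}
Since $e^{t\mathcal H}1$ increases with $t$, we have $e^{t\mathcal H}1\le\lambda e^{\lambda t}G_\lambda1$. With $\lambda=1+1/(1+t)$, this yields
\begin{equation}\label{Zup}
Z(t)\le C(1+t)^Ce^tz .
\end{equation}

Now take $\lambda=1+1/L$. On the sphere $|x|=R$ we have $e^{t\mathcal H}1\le CLe^{\lambda t}$, by Lemma \ref{apriori} b). On the same sphere $G_\lambda\one_{B_R^c}\ge1/(2\lambda)$, because $V\geq0$ and $B_R^c$ contains a half-space through $x$. Two applications of the strong Markov property at $\tau_R$ give
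\begin{equation}\label{bad}
M_L(\tau_R\le L)\le CLe^L\,\mathrm{E}\,e^{\int_0^{\tau_R}(V(\omega(s))-\lambda)ds}\le CLe^L\int_{B_R^c}g_\lambda\le L^Ce^{L-cR}z .
\end{equation}
Here $\mathrm{E}$ is the Wiener expectation, and the last step uses \eqref{poly} and Lemma \ref{apriori} a), c).

It remains to bound $Z(L)$ from below. Let $\Psi>0$ be the principal eigenfunction, so that $\mathcal H\Psi=\Psi$. In $B_2$, the ratio $u_3/\Psi$ is subharmonic for $\frac12\Delta+\nabla\log\Psi\cdot\nabla$. Its maximum on each sphere $|x|=r\le1$ is therefore at least $z/\Psi(0)$. By Harnack's inequality,
\[
G_31\ge u_3\ge cz\Psi/\Psi(0)\qquad\text{for }|x|\le1.
\]
For $|x|\ge1$, Lemma \ref{apriori} gives
\[
\frac{z\Psi(x)}{\Psi(0)}\le C\frac{z\Psi(x_0)}{\Psi(0)}\le Cu_3(x_0)\le C,
\]
while $G_31\ge1/3$. Thus $G_31\ge cz\Psi/\Psi(0)$ everywhere. Applying $e^{t\mathcal H}$ and evaluating at the origin, we get
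\[
\int_0^\infty e^{-3s}Z(t+s)ds\ge ce^tz .
\]
Take $t=L-C_1\log L$ with a large constant $C_1$. By \eqref{Zup}, the values $s>C_1\log L$ contribute $o(e^tz)$. The other values contribute at most $Z(L)/3$. Hence $Z(L)\ge cL^{-C_1}e^Lz$, which together with \eqref{bad} proves \eqref{collapse}.

\medskip
\noindent{\it Step 4: the limits are distinct}. For $\chi<\infty$, the endpoint $\omega(1)$ has a density under $\mathrm{Q}^\chi$, so $\mathrm{Q}^\chi\ne\mathrm{Q}^{+\infty}$. This density is proportional to
\[
|x|^{\nu-m}\phi(x)\int_{[0,1)}(1-s)^{-1-\nu}e^{-|x|^2/(2(1-s))}U_\chi(ds).
\]
By the uniqueness of Laplace transforms, it determines $U_\chi$ on $[0,1)$ up to a constant factor. Only $U_{-\infty}$ has an atom. For finite $\chi$ and $\chi'$,
\[
U_\chi-U_{\chi'}=(\chi-\chi')\,U_\chi*U_{\chi'},
\]
and $0<(U_\chi*U_{\chi'})[0,t]=o(U_\chi[0,t])$ as $t\downarrow0$. So if $U_\chi$ and $U_{\chi'}$ are proportional on $[0,1)$, then the factor is $1$ and $\chi=\chi'$.

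Steps 1--3 apply along any sequence $T_n\to\infty$ on which $\chi(T_n)$ converges. If $\chi(T)$ has two different limit points in $[-\infty,+\infty]$, then $\mathrm{P}^T$ has two different limit points as well. This completes the proof. \qed

\end{document}
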